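\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\inc}{\subseteq}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ass}{Ass}
\renewcommand{\refname}{Bibliography}

\begin{document}

\title{A short proof of Huneke's cancellation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huneke showed that $KI\inc JI$ implies $K\inc J$ for certain ideals
$J\inc I$ of a Gorenstein local ring. We prove this by extending one
homomorphism from an ideal to the ring. The argument also shows that his
condition on local cohomology is necessary.
\end{abstract}

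\maketitle

\section{Introduction}

An inclusion $KI\inc JI$ of ideals in a commutative ring seldom allows the
factor $I$ to be removed. Huneke \cite[Theorem 2.2]{H} found a situation in
which it does. The ring $(R,\m)$ is Gorenstein, $I$ is an unmixed ideal of
height $g$, generically generated by a regular sequence $a_1,\dots,a_g$, and
$J$ is obtained from $\fa=(a_1,\dots,a_g)$ by adjoining one suitable element
$a_{g+1}$ of $I$. Cancellation then holds as soon as $H^{d-1}_\m(R/I)=0$,
where $d=\dim R/I$. The theorem has consequences for reduction numbers and
for the Brian\c con--Skoda theorem; see \cite{H}, and \cite{AH} for a later
use of its method.

We know of two earlier proofs, and both go through the linked ideal $\fa:I$.
Huneke first shows that $R/(\fa:I)$ satisfies Serre's condition $S_2$. This
bounds the heights of the associated primes of $J$ and reduces the problem
to $d=1$. He then perturbs $a_{g+1}$ to obtain a system of parameters and
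computes a double annihilator. Corso and Polini
\cite[Theorem 2.3, Corollary 2.4]{CP} recover the theorem from a result on
residual intersections, which allows more generators and higher powers of
$I$. In the case at hand they too localize at the associated primes of $J$.
They pass to $R/(\fa:I)$, divide by $a_{g+1}$ to obtain an endomorphism of
the canonical module of that ring, and use $S_2$ to see that this
endomorphism is a scalar. The bound on the associated primes, the
description of the canonical module and the property $S_2$ are quoted from
\cite{CEU}.

The proof given here keeps Corso and Polini's idea of dividing by
$a_{g+1}$, and the preliminary step $K\inc I$, which occurs in both papers.
The simplification is to divide in the ideal $I/\fa$ of the Gorenstein ring
$R/\fa$. Over this ring the hypothesis on local cohomology says exactly that
every homomorphism $I/\fa\to R/\fa$ is a scalar, and the theorem follows at
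once. The linked ring, its canonical module, the condition $S_2$, the
associated primes of $J$ and the reduction to dimension one all drop out.

We fix some terminology.

\begin{definition}
An element $b$ is a \emph{nonzerodivisor on} a module $N$ if multiplication
by $b$ is injective on $N$; we allow $N=0$. An ideal is \emph{unmixed} if
its associated primes all have the same height. The \emph{Matlis dual} of a
module $M$ over a Noetherian local ring is $M^\vee=\Hom(M,E)$, where $E$ is
the injective hull of the residue field. It is zero only if $M$ is zero.
\end{definition}

Two textbook facts will be used (see \cite[\S\S2.1, 3.1, 3.5]{BH}). First,
a Gorenstein local ring modulo a regular sequence is Gorenstein, hence
Cohen--Macaulay, and so has no embedded primes. Second, if $(S,\m)$ is a
Gorenstein local ring of dimension $d$ and $M$ is a finitely generated
$S$-module, then local duality gives
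\begin{equation}\label{duality}
\Ext^1_S(M,S)^\vee\cong H^{d-1}_\m(M).
\end{equation}
Both earlier proofs also need local duality to turn the hypothesis into the
vanishing of an Ext module, and that is its only role here.

Huneke's theorem is Theorem \ref{main}, stated without the assumption that
$I$ is unmixed, since the proof does not use it. For unmixed $I$, Theorem
\ref{converse} adds that $H^{d-1}_\m(R/I)$ is the Matlis dual of
$(JI:I)/J$, so that its vanishing is equivalent to cancellation.

\section{Main Result}

The division argument works in any commutative ring.

\begin{lemma}\label{divide}
Let $N$ be an ideal of a commutative ring $S$ with $\Ext^1_S(S/N,S)=0$, and
let $b\in N$ be a nonzerodivisor on $N$. If $x\in N$ and $xN\inc bN$, then
$x\in bS$.
\end{lemma}

\begin{proof}
For each $y\in N$ there is a unique $\varphi(y)\in N$ with
$b\varphi(y)=xy$. By uniqueness, $\varphi$ is $S$-linear and
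$\varphi(b)=x$. The exact sequence
\begin{equation}\label{restrict}
\Hom_S(S,S)\longrightarrow\Hom_S(N,S)\longrightarrow\Ext^1_S(S/N,S)
\longrightarrow0
\end{equation}
shows that $\varphi$ is multiplication by some $r\in S$. Hence
$x=\varphi(b)=rb$.
\end{proof}

\begin{theorem}[Cancellation]\label{main}
Let $I$ be a proper ideal of height $g\geq1$ in a Gorenstein local ring
$(R,\m)$, and put $d=\dim R/I$. Given $a_1,\dots,a_{g+1}\in I$, write
$\fa=(a_1,\dots,a_g)$ and $J=(a_1,\dots,a_{g+1})$. Suppose that
\begin{enumerate}
\item[(i)] $a_1,\dots,a_g$ is a regular sequence, and $I_P=\fa_P$ for every
minimal prime $P$ of $I$;
\item[(ii)] every minimal prime of $\fa$ that contains $a_{g+1}$
contains $I$;
\item[(iii)] $H^{d-1}_\m(R/I)=0$.
\end{enumerate}
Then every ideal $K$ with $KI\inc JI$ is contained in $J$.
\end{theorem}

\begin{proof}
Put $b=a_{g+1}$, $S=R/\fa$ and $N=I/\fa$. The ring $S$ is Gorenstein of
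dimension $\dim R-g=d$.

\emph{Step 1: $b$ is a nonzerodivisor on $N$.} Otherwise $b$ lies in a prime
$P\in\Ass_R N\inc\Ass_R S$. Such a prime is minimal over $\fa$, so by (ii)
it contains $I$ and is minimal over $I$. Then $N_P=0$ by (i), contradicting
$P\in\Ass_R N$.

\emph{Step 2: $K\inc I$.} Let $x\in K$. Since $JI=\fa I+bI$, we can write
$xa_g=u+by$ with $u\in\fa I$ and $y\in I$. Then $by\in\fa$, so $y\in\fa$ by
Step 1, and therefore $xa_g\in\fa I$. Thus
$(x-c)a_g\in(a_1,\dots,a_{g-1})$ for some $c\in I$. As the sequence is
regular, $x-c\in(a_1,\dots,a_{g-1})$, and so $x\in I$.

\emph{Step 3: $K\inc J$.} We have $S/N=R/I$, so (iii) and \eqref{duality}
give $\Ext^1_S(S/N,S)=0$. Let $x\in K$. Its image in $S$ lies in $N$ by
Step 2, and reducing $xI\inc JI$ modulo $\fa$ gives $xN\inc bN$. By Lemma
\ref{divide}, $x\in\fa+(b)=J$.
\end{proof}

The condition $g\geq1$ is tacit in \cite{H}, where it is needed to pass from
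$K_Q\fa_Q\inc\fa_Q^2$ to $K_Q\inc\fa_Q$. It excludes no case in which the
conclusion is true. Indeed, if $g=0$, then (i) says that $I_P=0$ at each
minimal prime $P$ of $I$. The ideal $K=0:I$ is then not contained in $P$,
hence not in $J$, although $KI=0$. For ideals $K\inc I$, Steps 1 and 3 prove
cancellation when $g=0$ as well.

When (iii) fails, the same homomorphisms measure the failure of
cancellation. We have not seen the next formula in the literature. It should
be compared with \cite[Lemma 2.1]{H}, which relates (iii) in both directions
to the condition $S_2$ for $R/(\fa:I)$.

\begin{theorem}\label{converse}
In the notation of Theorem \ref{main}, assume \textup{(i)} and
\textup{(ii)}, and let $I$ be unmixed. Then
\[
\bigl((JI:I)/J\bigr)^\vee\cong H^{d-1}_\m(R/I).
\]
In particular, the conclusion of Theorem \ref{main} holds if and only if
\textup{(iii)} does.
\end{theorem}

\begin{proof}
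Keep the notation $b$, $S$, $N$. Steps 1 and 2 did not use (iii), so $b$ is
a nonzerodivisor on $N$ and $JI:I\inc I$.

Since $I$ is unmixed, a submodule of a free $R/I$-module is zero if it
vanishes at every minimal prime of $I$. By (i), this applies to the image of
any homomorphism $N\to R/I$. It also applies to the submodule
$(\fa\cap I^2)/\fa I$ of $\fa/\fa I\cong(R/I)^g$. We conclude that
$\varphi(N)\inc N$ for every $\varphi\in\Hom_S(N,S)$, and that
$\fa\cap I^2=\fa I$. (Equalities of the second kind are familiar from
\cite{HH}.)

Consider the evaluation map
\[
\varepsilon\colon\Hom_S(N,S)\longrightarrow N,\qquad
\varepsilon(\varphi)=\varphi(b).
\]
For $y\in N$ we have $b\varphi(y)=\varphi(b)y$ and $\varphi(y)\in N$, so
$\varepsilon$ is injective. If $x\in I$ lifts $\varphi(b)$, the same
identity gives
\[
xI\inc(bI+\fa)\cap I^2=bI+(\fa\cap I^2)=JI.
\]
Conversely, if $x\in JI:I$, then $x\in I$ and $xN\inc bN$. The rule
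$b\varphi(y)=xy$ defines a homomorphism $\varphi\colon N\to N$ that sends
$b$ to the image of $x$. Thus $\varepsilon$ is an isomorphism onto
$(JI:I)/\fa$. It carries the multiplications by elements of $S$ onto
$bS=J/\fa$, so \eqref{restrict} yields
\[
(JI:I)/J\cong\Ext^1_S(R/I,S).
\]
Now apply \eqref{duality}, noting that the Matlis duals of an $S$-module
over $S$ and over $R$ agree.
\end{proof}

Two planes meeting in a point illustrate the formula.

\begin{example}
Let $k$ be a field, $R=k[[x,y,u,v]]$ and
$I=(x,y)\cap(u,v)=(xu,xv,yu,yv)$, so that $g=d=2$. Take $a_1=xu$, $a_2=yv$
and $a_3=xv+yu$. Then $\fa=I\cap(x,v)\cap(y,u)$, and (i) and (ii) hold. We
have $I=J+(xv)$ and $(xv)^2=xv\,a_3-a_1a_2$. Hence $I^2=JI$, although
$xv\notin J$. The relations
\[
x(xv)=xa_3-ya_1,\quad y(xv)=xa_2,\quad u(xv)=va_1,\quad v(xv)=va_3-ua_2
\]
show that $(JI:I)/J=I/J\cong k$. On the other side, the exact sequence
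\[
0\longrightarrow R/I\longrightarrow R/(x,y)\oplus R/(u,v)
\longrightarrow k\longrightarrow0
\]
gives $H^1_\m(R/I)\cong k$, as Theorem \ref{converse} predicts.
\end{example}

\end{document}
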